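\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}

\newcommand{\Lr}{\mathscr{L}}
\newcommand{\dvol}{\frac{\omega^m}{m!}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ham}{\operatorname{Ham}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bnabla}{\boldsymbol{\nabla}}
\newcommand{\dy}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\invnu}{\frac{1}{\nu}}
\newcommand{\ddto}{\left.\frac{d}{dt}\right|_{0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
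\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\renewcommand{\refname}{Bibliography}

\title{An index formula and a normal form for the formal moment map on the space of symplectic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
La Fuente-Gravy proved that the trace of Fedosov star products is a formal moment map on the space of symplectic connections of a closed symplectic manifold. We determine this geometry to all orders. It is the degree two part of an equivariant Chern character, which we define for general families of Fedosov star products and compute up to an explicit local coboundary. After a natural change of the connection, the formal symplectic form and the trace become finite Chern--Weil expressions. The deformation is trivial in dimensions $2$ and $4$, and can be non-trivial in every higher dimension. We also prove that the formal moment map is surjective, so that it always has zeroes. As applications, we compute the formal action homomorphism and remove the integrability assumption from the formal scalar curvature moment map.
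\end{abstract}

\noindent{\footnotesize{\bf Keywords:} Symplectic connections, Moment map, Deformation quantization, Algebraic index theorem, Closed star products, Hamiltonian fibrations.\\
{\bf Mathematics Subject Classification (2020):} 53D55, 53D20, 58J20, 53C05}

\tableofcontents

\section{Introduction}

We compute the formal moment map geometry of the space $\E$ of symplectic connections on a closed connected symplectic manifold $(M,\omega)$ of dimension $2m$. The space $\E$ carries a symplectic form $\Omega^\E$, and Cahen--Gutt \cite{CG} found a moment map $\mu$ for the action of $\ham(M,\omega)$. The main theorem of La Fuente-Gravy \cite{LLF} deforms this pair. The Fedosov star products $*_\nabla$ form a bundle of algebras over $\E$, with a formal connection in the sense of Andersen--Masulli--Sch\"atz \cite{AMS}. The trace of its curvature $\Theta$ gives a formal symplectic form $\widetilde\Omega^\E$, and the trace of Hamiltonians gives a moment map $\widetilde\mu$ for it. Both are defined through Fedosov's recursions, and \cite{LLF} identifies their leading terms. The construction was later carried to the diffeomorphism group \cite{LLFdiff} and to the space of almost complex structures \cite{LLFscal}.

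Our first result, Theorem \ref{thm:index}, holds for families of Fedosov star products with arbitrary closed $2$-forms. On $\E$ it reads
$$(2\pi)^m\tr\exp_*\frac{\Theta+H}{\nu}=\int_M e^{(\omega+H)/\nu}\,\hat A(\bR-\nabla X_H)+d_\xi\beta .$$
Here $\bR$ is the curvature of the tautological connection over $\E\times M$, $d_\xi$ is the equivariant differential, and $\beta$ is explicit and local. The closedness of $\widetilde\Omega^\E$ and the moment map equation of \cite{LLF} say that the degree two part of the left hand side is $d_\xi$-closed.

The locality of $\beta$ leads to a normal form, Theorem \ref{thm:normal}. A natural substitution $\nabla\mapsto\nabla+O(\nu)$ turns $\widetilde\Omega^\E$, $\widetilde\mu$ and the whole star product trace into finite Chern--Weil expressions. If $\dim M\leq 4$, it turns $(\widetilde\Omega^\E,\widetilde\mu)$ into the undeformed pair $(\Omega^\E,\mu)$. This bound on the dimension is sharp.

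Next, Theorem \ref{thm:onto} shows that $\mu$ and $\widetilde\mu$ are surjective. So the zero moment map problem which motivates \cite{LLF} is solvable, by a formal symplectic connection, on every closed symplectic manifold. Closed star products have long been known to exist \cite{OMY}; the point here is to obtain them in the form $*_\nabla$, with no auxiliary $2$-form. Earlier work on the equations $\mu=0$ and $\widetilde\mu=0$ includes the study of surfaces by Fox \cite{Fox}, and obstructions and structure results in \cite{LLFfut,FO,FL,DR,DFR}. We know of no earlier general existence theorem, even for $\mu$.

We give two applications. The formal moment map equation of \cite{LLFscal} was proved there to first order in general, and to all orders for integrable complex structures. We prove it to all orders without integrability. We also express the formal action homomorphism of \cite{LLF} by characteristic numbers of Hamiltonian fibrations, which provides the invariant sought in item 3 of the Discussion of that paper.

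Theorem \ref{thm:index} belongs to algebraic index theory. Its degree zero part is the formula for $\tr(1)$ of Fedosov \cite{FedBook} and Nest--Tsygan \cite{NT}. A cohomological index theorem for families is due to Nest--Tsygan \cite{NTfam}, and one for compact symmetry groups to Fedosov \cite{FedG}. What we need is an identity of forms which is equivariant under all of $\ham(M,\omega)$ and has a local primitive. Our proof uses the integrals over configurations of points on a circle of Feigin--Felder--Shoikhet \cite{FFS}, in the form developed by Grady--Li--Li \cite{GLL} and Gui--Li--Xu \cite{GLX}. We apply them to connections that are not flat, so that the Fedosov connection can be scaled to zero. The normal form uses Moser's method \cite{Moser}, and the existence theorem uses fast oscillations in the manner of Nash \cite{Nash}.

\section{Families of Fedosov star products}

\subsection{Definitions}

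Our conventions are those of \cite{LLF}: $\imath(X_H)\omega=dH$, $\Lambda^{ij}\omega_{jk}=\delta^i_k$ and $\{H,F\}=X_H(F)$. We write $C_0^\infty(M)$ for the functions of zero mean. Functions are identified with linear forms by integration against $\dvol$.

A tangent vector to the affine space $\E$ is an $\mathrm{End}(TM)$-valued $1$-form $A$ such that $\underline A:=\omega(\cdot,A(\cdot)\cdot)$ lies in $\Gamma(S^3T^*M)$. We identify $A$ with $\underline A$ and set
$$\varpi(A,B):=\Lambda^{i_1j_1}\Lambda^{i_2j_2}\Lambda^{i_3j_3}\underline A_{i_1i_2i_3}\underline B_{j_1j_2j_3},\qquad \Omega^\E(A,B):=\int_M\varpi(A,B)\dvol .$$
The group $\ham(M,\omega)$ acts on $\E$ by push-forward, with generators $-\Lr_{X_H}\nabla$. A \emph{moment map} for a closed $2$-form $\sigma$ on $\E$ is an equivariant map $\mathsf m:\E\to C^\infty_0(M)$ such that $d\,\mathsf m(H)=\sigma(\Lr_{X_H}\nabla,\cdot)$ for all $H\in C_0^\infty(M)$. There is at most one, since two of them differ by a fixed invariant function of zero mean. The \emph{Cahen--Gutt moment map} $\mu$ is the moment map of $\Omega^\E$.

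Sections of the Weyl bundle $\W$ are formal series in $\nu$ and in the linear coordinates $y^i$ on the fibres of $TM$, multiplied by
$$a\circ b=\left.\exp\left(\frac\nu2\Lambda^{ij}\partial_{y^i}\partial_{z^j}\right)a(y)b(z)\right|_{z=y}.$$
Brackets denote graded $\circ$-commutators. For $E\in\mathfrak{sp}(TM)$ put $\overline E:=\frac12\omega(y,Ey)$, so that $E$ acts on $\W$ by $\invnu[\overline E,\cdot]$. A symplectic connection with curvature $R^\nabla$ induces a covariant exterior derivative $\partial$ on $\W$-valued forms.

Let $\chi\in\nu\Omega^2(M)[[\nu]]$ be closed. We use the following results of Fedosov \cite{Fed,FedBook}. In them, $\delta^{-1}$ is the operator $\frac1{p+q}y^k\imath(\partial_{x^k})$ on $q$-forms of degree $p$ in $y$, and is zero for $p=q=0$.
\begin{itemize}
\item[(F1)] Iterating $r=\delta^{-1}(\overline{R^\nabla}-\chi+\partial r+\invnu r\circ r)$ from $r=0$ gives a $1$-form $\gamma^0:=\omega_{ij}y^idx^j+r$ with $\gamma^0|_{y=0}=0$ and
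$$\overline{R^\nabla}+\partial\gamma^0+\invnu\gamma^0\circ\gamma^0=-\omega+\chi .$$
\item[(F2)] Let $D:=\partial+\invnu[\gamma^0,\cdot]$. Each $F\in C^\infty(M)[[\nu]]$ is the value at $y=0$ of a unique $D$-flat section $Q(F)$. The star product of $(\nabla,\chi)$ is defined by $Q(F*F')=Q(F)\circ Q(F')$. It is written $*_\nabla$ when $\chi=0$.
\item[(F3)] A $D$-closed $\W$-valued $1$-form equals $Da$ for a unique section $a$ with $a|_{y=0}=0$.
\end{itemize}
In a Darboux chart, each coefficient of $r$, $Q(F)$ and $a$ is a universal differential polynomial in the data.

A trace is an $\R[[\nu]]$-linear map $C^\infty(M)[[\nu]]\to\R[\nu^{-1},\nu]]$ vanishing on $*$-commutators. The \emph{normalised trace} $\tr$ corresponds to $(2\pi\nu)^{-m}\int F\dvol$ under local equivalences with the Moyal product. It exists, and every trace is a constant multiple of it \cite{FedBook,NT,GR}. The matrix trace is written $\Tr$.

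\subsection{The equivariant curvature of a family}

Let $\T$ be a manifold, possibly Fr\'echet, and let $N:=\T\times M$. A form on $N$ has type $(p,q)$ if it has degree $p$ along $\T$ and $q$ along $M$.

\begin{defi}
A \emph{Fedosov family} consists of a smooth map $\T\to\E$, $\tau\mapsto\nabla^\tau$, and a closed form $\chi\in\nu\Omega^2(N)[[\nu]]$. A \emph{symmetry} of the family is a pair $(\xi,h)$. Here $\xi=\xi_\T+X_H$ is the sum of a vector field on $\T$ and a Hamiltonian vector field on $M$, $h\in C^\infty(N)[[\nu]]$, and
$$\xi_\T(\nabla^\tau)=-\Lr_{X_H}\nabla^\tau,\qquad \imath(\xi)(\omega-\chi)=dh .$$
\end{defi}

Each fibre $\{\tau\}\times M$ has its own $\gamma^0$, $D$, $Q$, $*$ and $\tr$. We regard $\gamma^0$ as a form of type $(0,1)$. The pull-back of $TM$ to $N$ carries the connection $\bnabla:=d_\T+\nabla^\tau$, with curvature $\bR$. From now on $\partial$ is the covariant exterior derivative of $\bnabla$. Given a symmetry, put
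$$d_\xi:=d-\imath(\xi),\quad \partial_\xi:=\partial-\imath(\xi),\quad \omega_\xi:=\omega-\chi+h,\quad \bR_\xi:=\bR-\nabla^\tau X_H .$$
On $\T$, $d_\xi$ means $d-\imath(\xi_\T)$. Integration over $M$ commutes with $d_\xi$. The \emph{degree} of an expression is its form degree plus twice its polynomial degree in $(\xi,h)$. Series such as exponentials are always read degree by degree.

The field $\xi$ preserves $\bnabla$, and $\Lr_\xi-\bnabla_\xi=-\nabla^\tau X_H$ because $\nabla^\tau$ is torsion-free. So $\bR_\xi$ is the usual equivariant curvature \cite[Section 7.1]{BGV}, and
\begin{equation}\label{eq:cartan}
d_\xi\omega_\xi=0,\qquad \partial_\xi\overline{\bR_\xi}=0,\qquad \partial_\xi^2=\invnu[\overline{\bR_\xi},\cdot]-\Lr_\xi .
\end{equation}
For any $\W$-valued $1$-form $\eta$ on $N$ with $\Lr_\xi\eta=0$, define
$$\DD_\eta:=\partial_\xi+\invnu[\eta,\cdot],\qquad K_\xi(\eta):=\omega_\xi+\overline{\bR_\xi}+\partial_\xi\eta+\invnu\eta\circ\eta .$$
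Equations \eqref{eq:cartan} give the Bianchi identity
\begin{equation}\label{eq:bianchi}
\DD_\eta K_\xi(\eta)=0 .
\end{equation}
We write $K_0$ when the symmetry is $(0,0)$.

\begin{prop}\label{prop:curv}
There is a unique $\W$-valued form $\alpha$ of type $(1,0)$, vanishing at $y=0$, such that $K_0(\gamma)$ has type $(2,0)$ for $\gamma:=\gamma^0+\alpha$. Put $\Theta:=K_0(\gamma)|_{y=0}$. For every symmetry, $\Lr_\xi\gamma=0$ and
$$K_\xi(\gamma)=Q(\Theta+h).$$
\end{prop}

\begin{proof}
By (F1), $K_0(\gamma^0)^{0,2}=0$. The $(1,2)$ part of \eqref{eq:bianchi} then gives $DK_0(\gamma^0)^{1,1}=0$. Adding $\alpha$ to $\gamma^0$ leaves the $(0,2)$ part of $K_0$ unchanged and adds $D\alpha$ to its $(1,1)$ part. So $\alpha$ exists and is unique by (F3).

The operator $\Lr_\xi$ preserves types, is a derivation of $\circ$, commutes with $\partial$ and $\delta^{-1}$, and kills $\omega$, $\chi$ and $\overline\bR$. Hence it kills $\gamma^0$, by the recursion in (F1), and $\alpha$, by the uniqueness in (F3).

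Finally, $K_\xi(\gamma)=K_0(\gamma)+a$, where $a:=h-\overline{\nabla^\tau X_H}-\imath(\xi)\gamma$ satisfies $a|_{y=0}=h$. The $(2,1)$ and $(0,1)$ parts of \eqref{eq:bianchi} are $DK_0(\gamma)=0$ and $Da=0$.
\end{proof}

\begin{ex}\label{ex:taut}
The \emph{tautological family} is $\T=\E$ with $\chi=0$. Each $H$ gives the symmetry $\xi=-\Lr_{X_H}\nabla+X_H$, $h=H$. Here $D(\alpha(A))=\overline A+\ddto r^{\nabla+tA}$ and $K_0(\gamma)=d_\E\alpha+\invnu\alpha\circ\alpha$. These are the connection form and the curvature of \cite{LLF}. The objects studied there are
$$\widetilde\Omega^\E:=24(2\pi)^m\nu^{m-2}\tr\Theta,\qquad \widetilde\mu(\nabla)(H):=-24(2\pi)^m\nu^{m-2}\tr^{*_\nabla}(H),$$
for $H\in C^\infty_0(M)$. We will use the fact, proved in \cite{LLF}, that $\widetilde\Omega^\E=\Omega^\E+O(\nu)$.
\end{ex}

\section{The equivariant Chern character}

\subsection{An index formula}

For $E\in\mathfrak{sp}(2m)$, let
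$$\hat A(E):={\det}^{1/2}\frac{E/2}{\sinh(E/2)}=\sum_{j\geq0}\hat A_j(E)=1-\frac1{48}\Tr E^2+\cdots,$$
where $\hat A_j$ is homogeneous of degree $2j$.

\begin{theorem}\label{thm:index}
For every Fedosov family and every symmetry $(\xi,h)$, the form
$$\mathrm{ch}(\xi,h):=(2\pi)^m\sum_{k\geq0}\frac{1}{k!\,\nu^k}\tr\left((\Theta+h)^{*k}\right)$$
on $\T$ is $d_\xi$-closed, and
\begin{equation}\label{eq:index}
\mathrm{ch}(\xi,h)=\int_Me^{\omega_\xi/\nu}\hat A(\bR_\xi)+d_\xi\beta ,
\end{equation}
where $\beta$ is the odd form given by the local formula \eqref{eq:beta} below. The degree one part $\beta_1$ of $\beta$ is a $1$-form on $\T$ which does not depend on the symmetry.
\end{theorem}

In degree two, the first assertion reads
\begin{equation}\label{eq:moment}
d\tr\Theta=0,\qquad d\tr(h)=\imath(\xi_\T)\tr\Theta .
\end{equation}
For the tautological family, these are the equations proved in \cite{LLF}.

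\begin{rem}
When $\T$ is a point, $\beta=0$. So \eqref{eq:index} gives $\tr(h^{*k})$ exactly, for all $k$, whenever $\Lr_{X_H}\nabla=0$ and $\imath(X_H)(\omega-\chi)=dh$. The case $k=1$ evaluates the traces of quantum moment maps studied in \cite{FL}.
\end{rem}

The proof rests on four lemmas.

\subsection{Correlation functions on the circle}

Introduce odd variables $\psi^1,\ldots,\psi^{2m}$ of degree zero. They transform like the $y^i$ and anticommute with $1$-forms. We work with forms on $N$ with values in $\W[\nu^{-1}]\otimes\bigwedge[\psi]$. The parity of such an element is its form degree plus its number of $\psi$'s. The operator $\dy:=\psi^i\partial_{y^i}$ is an odd derivation of $\circ$. It has square zero and anticommutes with $\partial_\xi$.

Let $\eps$ be the map, linear over scalar forms, which sets $y=0$, kills odd monomials in $\psi$, and sends $\psi^{i_1}\cdots\psi^{i_{2l}}$ to $\nu^l\,\mathrm{Pf}(\Lambda^{i_pi_q})$. Symplectic invariance and the row expansion of the Pfaffian give
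\begin{equation}\label{eq:eps}
\eps(\partial_\xi a)=d_\xi\eps(a),\qquad \eps\left((\psi^j+\nu\Lambda^{ij}\partial_{\psi^i})a\right)=0 .
\end{equation}

Let $G$ be the odd $1$-periodic function with $G(t)=\frac12-t$ for $0<t<1$. Consider a word $\OO=a_1(t_1)\cdots a_k(t_k)$, made of elements $a_p$ placed at distinct points $t_p\in\R/\Z$. Following \cite{FFS,GLL,GLX}, set
$$\langle\OO\rangle:=\exp\Big(\nu\sum_{p<q}G(t_p-t_q)\Lambda^{ij}\partial_{y_p^i}\partial_{y_q^j}\Big)\,a_1(y_1)\cdots a_k(y_k)\Big|_{y_1=\cdots=y_k=y}.$$
The series converges $\nu$-adically. The empty word is written $1$. Derivations act on words by the graded Leibniz rule. The following properties are read off from the definition.
\begin{itemize}
\item[(a)] $\langle\OO\rangle$ is graded symmetric in the letters $a_p(t_p)$ and invariant under rotations of the circle.
\item[(b)] The operators $\partial_\xi$, $\dy$, $\partial_{y^i}$ and $\partial_{\psi^i}$ commute with $\langle\cdot\rangle$. For $\partial_\xi$ this uses that $\Lambda$ is parallel.
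\item[(c)] In the limit $t_1\downarrow t_2$, the letters $a_1(t_1)a_2(t_2)$ merge into $(a_1\circ a_2)(t_2)$.
\item[(d)] If $\ell$ has degree at most one in $y$, then $\int_0^1\langle\ell(t)\OO\rangle dt=\ell\,\langle\OO\rangle$. This holds because $\int_0^1G=0$.
\end{itemize}
For an even element $I$ with no part of degree zero, put
$$\langle\OO\rangle_I:=\sum_{n\geq0}\frac1{n!}\int_{[0,1]^n}\langle I(s_1)\cdots I(s_n)\OO\rangle\,ds_1\cdots ds_n .$$
This sum is finite in each degree.

\begin{lemma}
For $t$ different from the $t_p$,
\begin{equation}\label{eq:ddt}
\frac d{dt}\langle a(t)\OO\rangle_I=\langle[a,I](t)\OO\rangle_I-\nu\Lambda^{ij}\partial_{y^j}\langle(\partial_{y^i}a)(t)\OO\rangle_I .
\end{equation}
Moreover,
\begin{equation}\label{eq:ward}
\int_0^1\langle[a,I](t)\OO\rangle_I\,dt+\langle[a,\OO]\rangle_I=\nu\Lambda^{ij}\partial_{y^j}\int_0^1\langle(\partial_{y^i}a)(t)\OO\rangle_I\,dt .
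\end{equation}
\end{lemma}

\begin{proof}
First take $I=0$, and call $y_0$ the variable of $a$. Since $G'=-1$, differentiating in $t$ brings down the operator $-\nu\Lambda^{ij}\partial_{y_0^i}\sum_{q\geq1}\partial_{y_q^j}$. As $\Lambda$ is skew, we may include $q=0$ in the sum, which then becomes $\partial_{y^j}$. This gives the last term of \eqref{eq:ddt}. By (a) and (c), when $t$ increases through $t_q$, the function jumps by the term of $\langle[a,\OO]\rangle$ which contains $[a,a_q]$.

For general $I$, split each $s$-integral at $s=t$ before differentiating. The jumps at these points add up to the first term on the right of \eqref{eq:ddt}. Equation \eqref{eq:ward} says that the integral of the derivative over the circle and the remaining jumps have sum zero.
\end{proof}

\begin{lemma}\label{lem:master}
Let $\eta$ be a $\W$-valued $1$-form with $\Lr_\xi\eta=0$, and let $I=I(\eta):=\invnu(K_\xi(\eta)+\dy\eta)$. For every word $\OO$,
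\begin{equation}\label{eq:master}
d_\xi\,\eps\langle\OO\rangle_I=\eps\langle(\DD_\eta+\dy)\OO\rangle_I+\nu\Lambda^{ij}\,\eps\,\partial_{y^j}\langle\partial_{\psi^i}\OO\rangle_I .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dy K_\xi(\eta)=\dy\overline{\bR_\xi}-\partial_\xi\dy\eta-\invnu[\eta,\dy\eta]$. Together with \eqref{eq:bianchi}, this gives
$$(\partial_\xi+\dy)I=-\invnu[\eta,I]+\invnu\dy\overline{\bR_\xi}.$$
The last term is linear in $y$. So (b) and (d) yield
$$(\partial_\xi+\dy)\langle\OO\rangle_I=\langle(\partial_\xi+\dy)\OO\rangle_I-\invnu\int_0^1\langle[\eta,I](t)\OO\rangle_I\,dt+\invnu(\dy\overline{\bR_\xi})\langle\OO\rangle_I .$$
Apply \eqref{eq:ward} with $a=\eta$. Since $\partial_{y^i}\eta=\nu\partial_{\psi^i}I$, the integral on the right of \eqref{eq:ward} equals $\nu\partial_{\psi^i}\langle\OO\rangle_I-\nu\langle\partial_{\psi^i}\OO\rangle_I$. We obtain
$$\Big(\partial_\xi+(\psi^j+\nu\Lambda^{ij}\partial_{\psi^i})\partial_{y^j}-\invnu\dy\overline{\bR_\xi}\Big)\langle\OO\rangle_I=\langle(\DD_\eta+\dy)\OO\rangle_I+\nu\Lambda^{ij}\partial_{y^j}\langle\partial_{\psi^i}\OO\rangle_I .$$
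Now apply $\eps$, using \eqref{eq:eps} and the vanishing of $\dy\overline{\bR_\xi}$ at $y=0$.
\end{proof}

The next lemma is the usual one-loop computation, as in \cite{FFS,GLL}.

\begin{lemma}\label{lem:Ahat}
$\eps\langle1\rangle_{I(0)}=e^{\omega_\xi/\nu}\hat A(\bR_\xi)$.
\end{lemma}

\begin{proof}
We have $I(0)=\invnu(\omega_\xi+\overline E)$ with $E=\bR_\xi$. The entries of $E$ are even forms, so they commute. The scalar term gives the factor $e^{\omega_\xi/\nu}$. Since $\overline E$ is quadratic, the contractions which survive at $y=0$ are indexed by disjoint unions of cycles of length $n\geq2$. Their sum is the exponential of the sum over single cycles. A cycle has $2n$ symmetries and contributes
$$\frac{\Tr E^n}{2n}\int_{[0,1]^n}G(s_1-s_2)\cdots G(s_n-s_1)\,ds=\frac{\Tr E^n}{2n}\sum_{k\neq0}(2\pi ik)^{-n},$$
because $G(t)=\sum_{k\neq0}e^{2\pi ikt}/(2\pi ik)$. The sum over $n$ is
$$-\frac12\Tr\sum_{k\geq1}\log\Big(1+\frac{E^2}{4\pi^2k^2}\Big)=-\frac12\Tr\log\frac{\sinh(E/2)}{E/2}=\log\hat A(E).\qedhere$$
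\end{proof}

\subsection{Traces of products and proof of the index formula}

The case $k=1$ of the following lemma is a form of the trace formula of \cite{FFS}.

\begin{lemma}\label{lem:trace}
Let $\T$ be a point and $(\xi,h)=(0,0)$, so that $I^0:=I(\gamma^0)=\invnu\dy\gamma^0$. For $a_p=Q(F_p)$ and $1>t_1>\cdots>t_k\geq0$,
\begin{equation}\label{eq:trace}
\int_M\eps\langle a_1(t_1)\cdots a_k(t_k)\rangle_{I^0}=(2\pi)^m\tr(F_1*\cdots*F_k).
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be a flat section and $\OO$ a word in flat sections. Applying $\dy$ to $Da=0$ gives $D\dy a=-[a,I^0]$. Use \eqref{eq:master} for the word $(\dy a)(t)\OO$ and compare with \eqref{eq:ddt}:
$$d\,\eps\langle(\dy a)(t)\OO\rangle_{I^0}=-\frac d{dt}\eps\langle a(t)\OO\rangle_{I^0}-\eps\langle(\dy a)(t)\,\dy\OO\rangle_{I^0}.$$
Each factor $I^0$ carries one $dx$ and one $\psi$. So the $2m$-form part of the last bracket contains $2m+2$ of the $\psi$'s, and vanishes. By Stokes' theorem, the left side of \eqref{eq:trace} is a locally constant function of the distinct points $t_p\in\R/\Z$.

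By (c), it therefore equals $T(F_1*\cdots*F_k)$, where $T(F):=\int_M\eps\langle Q(F)(0)\rangle_{I^0}$. Take $k=2$ and $t_2=0$, and let $t_1$ tend to $0$ and then to $1$. This gives $T(F_1*F_2)=T(F_2*F_1)$. Hence $T=c\,(2\pi)^m\tr$ for a constant $c=c(\nabla,\chi)$.

For $F$ supported in a small Darboux ball $U$, both $T(F)$ and $\tr(F)$ depend only on the restriction of $(\nabla,\chi)$ to $U$. So $c$ does not change if we modify the data away from $U$. In a second Darboux ball, cut off the Christoffel symbols and a primitive of $\chi$, so that both vanish on a smaller ball $U'$. On $U'$ the product is the Moyal product, and $I^0=\invnu\omega_{ij}\psi^idx^j$ does not depend on $y$. There $\eps\langle Q(F)(0)\rangle_{I^0}=F\,\eps(e^{I^0})=Fe^{\omega/\nu}$. Hence $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $\gamma$ be as in Proposition \ref{prop:curv}, and put $I_s:=I(s\gamma)$. Then $\nu\frac d{ds}I_s=(\DD_{s\gamma}+\dy)\gamma$. Lemma \ref{lem:master}, applied to the words $1$ and $\gamma(0)$, gives
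$$d_\xi\eps\langle1\rangle_{I_s}=0,\qquad \frac d{ds}\eps\langle1\rangle_{I_s}=\invnu d_\xi\eps\langle\gamma(0)\rangle_{I_s}.$$
Define
\begin{equation}\label{eq:beta}
\beta:=\invnu\int_0^1\Big(\int_M\eps\langle\gamma(0)\rangle_{I_s}\Big)ds .
\end{equation}
Its degree one part cannot involve $(\xi,h)$, which has degree two. By Lemma \ref{lem:Ahat}, the $d_\xi$-closed form $\int_M\eps\langle1\rangle_{I_1}$ equals the right side of \eqref{eq:index}.

On the other hand, Proposition \ref{prop:curv} gives
$$I_1=\invnu Q(\Theta+h)+I^0+\invnu\dy\alpha .$$
Only $I^0$ has positive form degree along $M$. So a term which contributes to $\int_M$ contains $2m$ factors $I^0$. These use all the $\psi$'s, hence $\dy\alpha$ does not occur in it. Writing $a=Q(\Theta+h)$, we get
$$\int_M\eps\langle1\rangle_{I_1}=\sum_{k\geq0}\frac1{k!\,\nu^k}\int_{[0,1]^k}\Big(\int_M\eps\langle a(t_1)\cdots a(t_k)\rangle_{I^0}\Big)dt_1\cdots dt_k .$$
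Now $a$ is an even form on $\T$ with values in flat sections. By (a) and Lemma \ref{lem:trace} on each fibre, the inner integral is $(2\pi)^m\tr((\Theta+h)^{*k})$ for every ordering of the $t_p$. So the sum is $\mathrm{ch}(\xi,h)$.
\end{proof}

\section{The formal moment map on $\E$ to all orders}

In this section we work with the tautological family.

\subsection{A normal form}

A tensor field depending on $\nabla$, and possibly on other tensors, is called \emph{natural} if it is given in all Darboux charts by the same polynomial in the Christoffel symbols, those tensors, and finitely many of their derivatives. A form on $\E$ is natural if it is the integral over $M$ of a natural function. For series in $\nu$, we ask this of each coefficient. Natural objects are equivariant under all symplectomorphisms. The trace is natural by \eqref{eq:trace}, and $\beta_1$ is natural by \eqref{eq:beta}.

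A \emph{formal symplectic connection} is an element of $\E_\nu:=\E+\nu\Gamma(S^3T^*M)[[\nu]]$. Natural objects are polynomial in $\nabla$ at each order. So they extend to $\E_\nu$ by substitution, and so do the identities between them. In particular, each $\nabla\in\E_\nu$ has a Fedosov star product $*_\nabla$ with trace $\tr^{*_\nabla}$.

\begin{defi}
For $H\in C^\infty(M)$, set
$$\widehat{\tr}^{\,\nabla}(H):=\frac1{(2\pi)^m}\int_Me^{\omega/\nu}\Big(H\hat A(R^\nabla)-\nu\ddto\hat A(R^\nabla+t\nabla X_H)\Big).$$
The \emph{Chern--Weil model} is the pair
\begin{align*}
\widehat\Omega^\E&:=24\sum_{1\leq j\leq\frac{m+1}2}\nu^{2j-2}\int_M\hat A_j(\bR)\wedge\frac{\omega^{m+1-2j}}{(m+1-2j)!},\\
\widehat\mu(\nabla)(H)&:=-24(2\pi)^m\nu^{m-2}\,\widehat{\tr}^{\,\nabla}(H),\qquad H\in C_0^\infty(M).
\end{align*}
\end{defi}

Both are polynomials in $\nu^2$ of degree at most $(m-1)/2$. Moment maps of this Chern--Weil type were studied on spaces of metrics by Ferreiro P\'erez--Mu\~noz Masqu\'e \cite{FM}.

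\begin{theorem}\label{thm:normal}
There are natural maps $S_k:\E\to\Gamma(S^3T^*M)$ such that the bijection $\Phi(\nabla):=\nabla+\sum_{k\geq1}\nu^kS_k(\nabla)$ of $\E_\nu$ satisfies
$$\Phi^*\widetilde\Omega^\E=\widehat\Omega^\E,\qquad \widetilde\mu(\Phi(\nabla))=\widehat\mu(\nabla),\qquad \tr^{*_{\Phi(\nabla)}}=\widehat{\tr}^{\,\nabla}.$$
If $\dim M\leq4$, then $\Phi^*\widetilde\Omega^\E=\Omega^\E$ and $\widetilde\mu(\Phi(\nabla))=\mu(\nabla)$.
\end{theorem}

A star product is \emph{closed} if $F\mapsto\int_MF\dvol$ is a trace. For $*_\nabla$ this means $\widetilde\mu(\nabla)=0$. So in low dimension, a single equation controls closedness at all orders.

\begin{cor}
If $\dim M\leq4$, then $*_{\Phi(\nabla)}$ is closed if and only if $\mu(\nabla)=0$. This star product is invariant under every symplectomorphism preserving $\nabla$.
\end{cor}

We first extract what we need from the index formula.

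\begin{lemma}\label{lem:lambda}
We have $\widehat\Omega^\E=\Omega^\E+O(\nu^2)$ and $\widehat\mu=\mu+O(\nu^2)$, and $\widehat\mu$ is a moment map for $\widehat\Omega^\E$. There is a natural $1$-form $\lambda=O(\nu)$ such that
\begin{equation}\label{eq:lambda}
\widetilde\Omega^\E=\widehat\Omega^\E+d\lambda,\qquad \widetilde\mu(\nabla)(H)=\widehat\mu(\nabla)(H)-\lambda(\Lr_{X_H}\nabla).
\end{equation}
\end{lemma}

\begin{proof}
Take $H\in C_0^\infty(M)$ and multiply the degree two part of \eqref{eq:index} by $24\nu^{m-1}$. This gives
$$\widetilde\Omega^\E-\widetilde\mu(H)=\widehat\Omega^\E-\widehat\mu(H)+d_\xi\lambda,\qquad\lambda:=24\nu^{m-1}\beta_1,$$
which is \eqref{eq:lambda}. The left side is $d_\xi$-closed by Theorem \ref{thm:index}, and $\widehat\Omega^\E-\widehat\mu(H)$ is $d_\xi$-closed by \eqref{eq:cartan}. Thus $\widetilde\mu$ and $\widehat\mu$ are moment maps for the respective forms.

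The $(1,1)$ part of $\bR$ is $(A,Y)\mapsto A(Y)$, and its $(2,0)$ part is zero. Hence $\imath(B)\imath(A)\Tr\bR^2=-2\Tr(A\wedge B)$. The constant term of $\widehat\Omega^\E(A,B)$ is therefore
$$\int_M\Tr(A\wedge B)\wedge\frac{\omega^{m-1}}{(m-1)!}=-\int_M\Lambda^{ij}\Tr(A_iB_j)\dvol=\Omega^\E(A,B).$$
So $\widetilde\Omega^\E$ and $\widehat\Omega^\E$ are both $\Omega^\E+O(\nu)$. By uniqueness of moment maps, applied at each order, $\widetilde\mu$ and $\widehat\mu$ are both $\mu+O(\nu)$. It follows that the terms of $\lambda$ of order $\leq0$ in $\nu$ contribute nothing to \eqref{eq:lambda}, and we discard them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Put $\sigma_s:=\widehat\Omega^\E+s\,d\lambda$. Its moment map is $\mu_s:=(1-s)\widehat\mu+s\widetilde\mu$. Integration by parts in Darboux charts gives
$$\lambda(B)=\Omega^\E(S,B),\qquad \sigma_s(A,B)=\Omega^\E(A+\nu L_sA,B).$$
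Here $S=O(\nu)$ is a natural tensor, and $L_s$ is a power series in $\nu$ of natural linear differential operators, affine in $s$. The local expressions patch together because $\varpi$ is non-degenerate. The geometric series
$$Y_s:=-\sum_{n\geq0}(-\nu L_s)^nS$$
defines a natural vector field on $\E$, with $Y_s=O(\nu)$ and $\imath(Y_s)\sigma_s=-\lambda$.

The equation $\Phi_s(\nabla)=\nabla+\int_0^sY_u(\Phi_u(\nabla))\,du$ determines $\Phi_s$ order by order. Its coefficients are natural and polynomial in $s$. As $\Phi_s$ is the identity modulo $\nu$, it can be inverted order by order. We have
$$\frac d{ds}\Phi_s^*\sigma_s=\Phi_s^*\big(d\lambda+d\,\imath(Y_s)\sigma_s\big)=0$$
and
$$\frac d{ds}\Phi_s^*\mu_s(H)=\Phi_s^*\big(-\lambda(\Lr_{X_H}\nabla)+\sigma_s(\Lr_{X_H}\nabla,Y_s)\big)=0 .$$
So $\Phi:=\Phi_1$ satisfies the first two identities, and hence the third on $C_0^\infty(M)$. For $H=1$, the degree zero part of \eqref{eq:index} gives $\tr^{*_\nabla}(1)=\widehat{\tr}^{\,\nabla}(1)$, and this number does not depend on $\nabla$.

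If $m\leq2$, the polynomials $\widehat\Omega^\E$ and $\widehat\mu$ reduce to their constant terms $\Omega^\E$ and $\mu$.
\end{proof}

\subsection{Existence of zeroes}

\begin{theorem}\label{thm:onto}
Let $f=f_0+\nu f_1+\cdots\in C_0^\infty(M)[[\nu]]$, and let $\mathcal U\subset\E$ be non-empty and open for the $C^0$ topology. There are $\nabla\in\mathcal U$ and $B_k\in\Gamma(S^3T^*M)$ such that
$$\mu(\nabla)=f_0,\qquad \widetilde\mu\Big(\nabla+\sum_{k\geq1}\nu^kB_k\Big)=f .$$
In particular, $M$ has a symplectic connection with $\mu=0$, and a formal symplectic connection whose Fedosov star product is closed.
\end{theorem}

We fix some notation and prove three lemmas. Put $P_\nabla H:=\Lr_{X_H}\nabla$. Define functions $P_\nabla^\dagger A$ and $q(A,B)$, of zero mean, by
$$\int_MH\,P_\nabla^\dagger A\,\dvol=\Omega^\E(P_\nabla H,A),\qquad \int_MH\,q(A,B)\dvol=\Omega^\E(\Lr_{X_H}A,B).$$
The map $q$ is symmetric because $\Omega^\E$ is invariant. Since $P_{\nabla+A}H=P_\nabla H+\Lr_{X_H}A$, the moment map equation gives
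\begin{equation}\label{eq:quadratic}
P^\dagger_{\nabla+A}=P^\dagger_\nabla+q(\cdot,A),\qquad \mu(\nabla+A)=\mu(\nabla)+P_\nabla^\dagger A+\tfrac12q(A,A).
\end{equation}
In a Darboux chart, $q(A,B)$ is a sum of second derivatives of products $A\cdot B$ and of first derivatives of products $A'\cdot B$, where $A'$ is a first derivative of $A$. So, in Sobolev norms,
\begin{equation}\label{eq:qest}
\|q(A,B)\|_{W^{-2,p}}\leq C\|A\|_{W^{1,p}}\|B\|_{C^0}.
\end{equation}
For the same reason, $q$ maps $W^{l,p}\times W^{l,p}$ to $W^{l-2,p}$ when $l\geq1$ and $p>2m$.

The operator $P_\nabla$ has order three. Its symbol at a covector $\zeta$ is a fixed non-zero multiple of $\zeta^3$. Choose a complex structure $\mathsf j$ on the bundle $S^3T^*M$ compatible with $\varpi$. Then $\square:=P_\nabla^\dagger\,\mathsf j\,P_\nabla$ equals $P_\nabla^*P_\nabla$ for the metric $\varpi(\cdot,\mathsf j\,\cdot)$. It is self-adjoint and elliptic of order six, with kernel $\ker P_\nabla$.

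Call $\nabla$ \emph{free} if $\ker P_\nabla$ consists of the constants. In that case, elliptic theory shows that $\Pi:=\mathsf j\,P_\nabla\square^{-1}$ is a right inverse of $P_\nabla^\dagger$. It is bounded from $W_0^{l-3,p}$ to $W^{l,p}$ for all integers $l$ and $1<p<\infty$, the index $0$ indicating zero mean.

\begin{lemma}\label{lem:osc}
Let $x$ be one of the coordinates of a Darboux chart $U$, and let $g\in C_c^\infty(U)$. There are $A_k\in\Gamma(S^3T^*M)$ tending to $0$ uniformly such that, for all $\nabla\in\E$ and $1<p<\infty$,
$$P_\nabla^\dagger A_k\to0\quad\text{and}\quad\tfrac12q(A_k,A_k)\to\{x,g\}\quad\text{in }W^{-2,p}.$$
Every element of $C_0^\infty(M)$ is a finite sum of such brackets $\{x,g\}$.
\end{lemma}

\begin{proof}
Let $x'$ be the coordinate conjugate to $x$. The symmetric products $(dx)^2dx'$ and $dx\,(dx')^2$ pair to a non-zero constant under $\varpi$, and both pair to zero with $(dx)^3$. Multiply them by compactly supported functions to get tensors $a$ and $b$ with $\varpi(b,a)=2g$. Set
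$$A_k:=k^{-1/2}(a\cos kx+b\sin kx).$$

The symbol of $P_\nabla^\dagger$ at $dx$ kills $a$ and $b$. So $P_\nabla^\dagger A_k$ is a sum of terms $k^{n-1/2}e^{\pm ikx}u$, with $n\leq2$ and $u$ fixed, smooth and compactly supported in $U$. Two integrations by parts give $\|e^{\pm ikx}u\|_{W^{-2,p}}=O(k^{-2})$. This proves the first limit.

Next, using $\cos^2+\sin^2=1$,
$$\varpi(\Lr_{X_H}A_k,A_k)=X_H(x)\,\varpi(b,a)+k^{-1/2}\varpi(\cos kx\,\Lr_{X_H}a+\sin kx\,\Lr_{X_H}b,A_k).$$
The first term has integral $2\int_M g\{H,x\}\dvol=2\int_M H\{x,g\}\dvol$. The integral of the second is at most $Ck^{-1}\|H\|_{W^{2,1}}$ in absolute value. This proves the second limit.

Finally, a function of zero mean is the divergence of a vector field. Split this field by a partition of unity subordinate to Darboux charts. In such a chart, each partial derivative is $\pm\{x,\cdot\}$ for a coordinate $x$.
\end{proof}

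\begin{lemma}\label{lem:free}
The set $\mathcal U$ contains a free connection.
\end{lemma}

\begin{proof}
Choose $\nabla\in\mathcal U$ for which $\mathcal K:=\ker P_\nabla$ has minimal dimension. Ellipticity gives $\|u\|_{W^{3,2}}\leq C\|P_\nabla u\|_{L^2}$ for $u\perp\mathcal K$. So $P_\nabla:W^{3,2}\to L^2$ has closed range.

Fix $A$, and suppose that $H+u\in\ker P_{\nabla+tA}$ with $H\in\mathcal K$ and $u\perp\mathcal K$. Then $P_\nabla u=-t\Lr_{X_{H+u}}A$. For small $t$ it follows that $\|u\|_{W^{3,2}}\leq C'|t|\,\|H\|_{W^{3,2}}$. So the orthogonal projection $\ker P_{\nabla+tA}\to\mathcal K$ is injective, and it is onto by minimality. Thus each $H\in\mathcal K$ determines such a function $u_t=O(t)$, and $P_\nabla(-u_t/t)\to\Lr_{X_H}A$. Hence $\Lr_{X_H}A$ lies in the range of $P_\nabla$.

Apply this to the tensors of Lemma \ref{lem:osc}, and write $\Lr_{X_H}A_k=P_\nabla v_k$ with $v_k\perp\mathcal K$. Then $\square v_k=P_\nabla^\dagger\,\mathsf j\,\Lr_{X_H}A_k$, and the right side is a fixed operator of order four applied to $A_k$. So $\|v_k\|_{W^{2,2}}\leq C\|A_k\|_{L^2}\to0$. Therefore
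$$2\int_MH\{x,g\}\dvol=\lim_k\Omega^\E(\Lr_{X_H}A_k,A_k)=\lim_k\int_Mv_k\,P_\nabla^\dagger A_k\,\dvol=0 .$$
Since the brackets $\{x,g\}$ span $C_0^\infty(M)$, the function $H$ is constant.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\nabla\in\mathcal U$ be free, and let $x,g$ be as in Lemma \ref{lem:osc}. There is a free $\nabla'\in\mathcal U$ with $\mu(\nabla')=\mu(\nabla)+\{x,g\}$.
\end{lemma}

\begin{proof}
Fix $p>2m$, so that $W^{1,p}\subset C^0$. We look for $\nabla'=\nabla+A_k+\Pi w$ with $w\in W_0^{-2,p}$. By \eqref{eq:quadratic}, the equation to solve is
\begin{equation}\label{eq:fixed}
w=e_k-q(\Pi w,A_k)-\tfrac12q(\Pi w,\Pi w),\qquad e_k:=\{x,g\}-P_\nabla^\dagger A_k-\tfrac12q(A_k,A_k).
\end{equation}
Write $\|\cdot\|$ for the norm of $W^{-2,p}$. We have $\|e_k\|\to0$ by Lemma \ref{lem:osc}. By \eqref{eq:qest},
$$\|q(\Pi w,A_k)\|\leq C\|A_k\|_{C^0}\|w\|,\qquad \|q(\Pi w,\Pi w')\|\leq C\|w\|\,\|w'\|,$$
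with $C$ independent of $k$. For large $k$, the right side of \eqref{eq:fixed} is thus a contraction of the closed ball of radius $2\|e_k\|$. Let $w$ be its fixed point.

If $w\in W^{l-3,p}$ with $l\geq1$, then $\Pi w\in W^{l,p}$, and \eqref{eq:fixed} gives $w\in W^{l-2,p}$. So $w$ is smooth. The tensor $A:=A_k+\Pi w$ tends to $0$ uniformly as $k\to\infty$, so $\nabla'\in\mathcal U$ for large $k$. By \eqref{eq:qest}, the operator $P^\dagger_{\nabla'}\Pi=\mathrm{Id}+q(\Pi\,\cdot,A)$ is invertible on $W_0^{-2,p}$ for large $k$. An element of $\ker P_{\nabla'}$ is orthogonal to the range of $P_{\nabla'}^\dagger$, and is therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
Take a free $\nabla^0\in\mathcal U$ by Lemma \ref{lem:free}, and write $f_0-\mu(\nabla^0)$ as a finite sum of brackets $\{x,g\}$. Applying Lemma \ref{lem:step} once for each term gives a free $\nabla\in\mathcal U$ with $\mu(\nabla)=f_0$.

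Recall that $\widetilde\mu=\mu+O(\nu)$. So the coefficient of $\nu^k$ in $\widetilde\mu(\nabla+\sum_l\nu^lB_l)$ is $P_\nabla^\dagger B_k$ plus an element of $C_0^\infty(M)$ determined by $\nabla,B_1,\ldots,B_{k-1}$. The right inverse $\Pi$ lets us choose the $B_k$ one after the other.
\end{proof}

\section{Applications: almost complex structures and Hamiltonian loops}

\subsection{The formal scalar curvature moment map}

Let $\J$ be the space of compatible almost complex structures. For $J\in\J$, let $g_J:=\omega(\cdot,J\cdot)$, let $\Delta^J:=-\operatorname{div}\operatorname{grad}$, and let $\rho^J$ be the Hermitian Ricci form. In \cite{LLFscal}, a symplectic connection $\nabla^J$ is attached equivariantly to $J$, and $*_J$ is the Fedosov star product of $(\nabla^J,\nu\rho^J)$. That paper defines a formal deformation $\widetilde\Omega^\J$ of the Donaldson--Fujiki form, and proves the following statement on the locus of integrable $J$.

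\begin{cor}
The map $J\mapsto\left[H\mapsto4(2\pi)^m\nu^{m-1}\tr^{*_J}(H-\frac\nu2\Delta^JH)\right]$ is an equivariant formal moment map for $\widetilde\Omega^\J$ on the whole of $\J$.
\end{cor}

\begin{proof}
On the pull-back of $TM$ to $\J\times M$, let $\nabla^g$ be the connection which is trivial along $\J$ and is the Levi-Civita connection of $g_J$ along $M$. The connection $\nabla^c:=\nabla^g-\frac12J\nabla^gJ$ preserves $J$ and $\omega$, and is invariant under $\ham(M,\omega)$. Its curvature $R^c$ gives a closed $2$-form $\boldsymbol\rho:=\frac12\Tr(JR^c)$.

The $(0,2)$ part of $\boldsymbol\rho$ is $\rho^J$. Its $(1,1)$ part is $i$ times the first variation of the Chern connection on the determinant line. Its $(2,0)$ part is $-\frac14\Tr(JAB)$, because $R^c(A,B)=-\frac14[A,B]$. These are the terms used in \cite{LLFscal} to define the connection form and its curvature. So the Fedosov family $(\nabla^J,\chi=\nu\boldsymbol\rho)$ has $4(2\pi)^m\nu^{m-1}\tr\Theta=\widetilde\Omega^\J$.

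Let $\xi:=-\Lr_{X_H}J+X_H$. The equivariant Bianchi identity for $\nabla^c$ gives $\imath(\xi)\boldsymbol\rho=\frac12d\Tr(JE)$, where
$$E:=\Lr_\xi-\nabla^c_\xi=-\nabla^gX_H+\tfrac12J\nabla_\xi^gJ .$$
Now $\Tr\nabla^g_\xi J=0$, the form $\omega$ is coclosed, and $JX_H=\operatorname{grad}H$. Hence $\Tr(JE)=-\operatorname{div}(JX_H)=\Delta^JH$. Thus $(\xi,H-\frac\nu2\Delta^JH)$ is a symmetry, and \eqref{eq:moment} is the moment map equation. Equivariance follows from that of $\nabla^J$, $\rho^J$ and $\Delta^J$.
\end{proof}

\subsection{The formal action homomorphism}

Let $\{\varphi_t\}_{t\in\R/\Z}$ be a smooth loop in $\ham(M,\omega)$ generated by $H_t\in C_0^\infty(M)$, and put $\nabla^t:=\varphi_t\cdot\nabla$. Following Shelukhin \cite{Shel}, the paper \cite{LLF} defines a homomorphism $\pi_1(\ham(M,\omega))\to\R[[\nu]]$ by
$$\widetilde{\mathcal A}(\{\varphi_t\}):=\int_\Sigma\widetilde\Omega^\E-\int_0^1\widetilde\mu(\nabla^t)(H_t)\,dt,$$
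where $\Sigma$ is a disc in $\E$ with boundary $t\mapsto\nabla^t$.

Let $Z\to S^2=\C\cup\{\infty\}$ be the Hamiltonian fibration of the loop. It is obtained by gluing $(se^{2\pi it},x)\in(S^2\setminus\{0\})\times M$ to $(se^{2\pi it},\varphi_t(x))\in\C\times M$. Let $T^vZ$ be its vertical tangent bundle, and $\hat A_j(T^vZ)\in H^{4j}(Z;\R)$ the components of its $\hat A$-class. The coupling class $u\in H^2(Z;\R)$ is the unique extension of $[\omega]$ with $u^{m+1}=0$.

\begin{theorem}\label{thm:action}
$$\widetilde{\mathcal A}(\{\varphi_t\})=24\sum_{1\leq j\leq\frac{m+1}2}(-4\pi^2)^j\nu^{2j-2}\int_Z\hat A_j(T^vZ)\,\frac{u^{m+1-2j}}{(m+1-2j)!}.$$
\end{theorem}

\begin{proof}
We have $\frac d{dt}\nabla^t=-\Lr_{X_{H_t}}\nabla^t$. By Stokes' theorem, the two terms of \eqref{eq:lambda} containing $\lambda$ cancel in $\widetilde{\mathcal A}$. So we may replace $(\widetilde\Omega^\E,\widetilde\mu)$ by $(\widehat\Omega^\E,\widehat\mu)$.

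Choose a smooth map $\C\to\E$ sending $se^{2\pi it}$ to $\nabla^t$ for $s\geq1$, and let $\Sigma$ be its restriction to the unit disc. This map gives a connection $\bnabla$ over $\C\times M$. Let $\kappa(s)$ be smooth, equal to $0$ for $s\leq1$ and to $1$ for $s\geq2$. Set
$$\omega^Z:=\omega+d(\kappa H_t\,dt),\qquad \nabla^Z:=\bnabla-\kappa\,dt\otimes\nabla^tX_{H_t}.$$
For $s\geq2$, the fields $\partial_s$ and $\partial_t+X_{H_t}$ lie in the kernel of $\omega^Z$. The covariant derivatives along them are $\partial_s$ and $\partial_t+\Lr_{X_{H_t}}$. So in the second trivialisation, $\omega^Z$ and $\nabla^Z$ are the pull-backs of $\omega$ and $\nabla$ on this region. Hence they extend to $Z$.

Let $R^Z$ be the curvature of $\nabla^Z$. We integrate $24\nu^{m-1}e^{\omega^Z/\nu}\hat A(R^Z)$ over $Z$. The region $s\geq2$ contributes $0$, and the region $s\leq1$ contributes $\int_\Sigma\widehat\Omega^\E$. For $1\leq s\leq2$,
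$$\omega^Z=\omega+\kappa'H_t\,ds\wedge dt+\cdots,\qquad R^Z=R^{\nabla^t}-\kappa'\,\nabla^tX_{H_t}\,ds\wedge dt+\cdots,$$
where the omitted terms contain $dt$ but not $ds$. Since $ds$ occurs only together with $dt$, the omitted terms do not contribute in top degree. So this region gives $-\int_0^1\widehat\mu(\nabla^t)(H_t)\,dt$, and the total integral is $\widetilde{\mathcal A}(\{\varphi_t\})$.

The same computation gives $\int_Z(\omega^Z)^{m+1}=(m+1)\int_0^1\int_MH_t\,\omega^m\,dt=0$, so $[\omega^Z]=u$. Finally, by Chern--Weil theory, $\hat A_j(R^Z)$ represents $(2\pi i)^{2j}\hat A_j(T^vZ)$.
\end{proof}

\begin{cor}
In every dimension $2m\geq6$, there is a closed symplectic manifold for which no $\ham(M,\omega)$-equivariant map $\Psi:\E\to\E_\nu$ satisfies $\widetilde\mu(\Psi(\nabla))=\mu(\nabla)$ for all $\nabla$.
\end{cor}

\begin{proof}
Suppose that $\Psi$ exists and that $H\in C_0^\infty(M)$ generates a circle action. Choose an invariant $\nabla$ by averaging. Then $\Psi(\nabla)$ is invariant too. By the moment map equation, $\widetilde\mu(\cdot)(H)$ is constant on the segment joining them. So the value of $\widetilde{\mathcal A}$ on this loop is $-\widetilde\mu(\nabla)(H)=-\mu(\nabla)(H)$, which does not depend on $\nu$. We now give an action for which it does.

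Let $M$ be the projectivisation of $\mathscr O(1)\oplus\C^2$ over $\C P^1$. The circle acts on the first summand. We take an invariant K\"ahler form, and the action is Hamiltonian because $M$ is simply connected. Then $Z=\mathbb P(L\oplus\C^2)$ over $\C P^1\times S^2$, where $z:=c_1(L)$ satisfies $z^3=0$ and $\int z^2=\pm2$.

Let $w$ be the relative hyperplane class. Then $w^2(w+z)=0$, and the total Pontryagin class of $T^vZ$ is $(1+(w+z)^2)(1+w^2)^2$. Put $e:=z^2w^2$, so that $w^4=e$ and $w^3z=-e$. We find $p_1^2=7e$ and $p_2=e$. Hence
$$\int_Z\hat A_2(T^vZ)=\int_Z\frac{7p_1^2-4p_2}{5760}=\pm\frac1{64}.$$
By Theorem \ref{thm:action}, the coefficient of $\nu^2$ in $\widetilde{\mathcal A}$ is not zero. For $m>3$, take the product with a symplectic torus of dimension $2m-6$. This multiplies the coefficient by the volume of the torus.
\end{proof}

\subsection{Discussion}

\begin{enumerate}
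\item Shelukhin \cite{Shel} identified the action homomorphism of the scalar curvature with a characteristic number of Hamiltonian fibrations from \cite{LMP}. Theorem \ref{thm:action} is the counterpart for $\widetilde{\mathcal A}$, and shows that this series is a polynomial in $\nu^2$. The route suggested in \cite{LLF} was to quantize the fibration, which our proof does not require. We do not address the extension of $\widetilde{\mathcal A}$ to a quasi-morphism.

\item The zeroes of $\mu$ in Theorem \ref{thm:onto} are ordinary smooth connections, while the zeroes of $\widetilde\mu$ are formal ones. We do not claim that $*_\nabla$ is closed for some $\nabla$ independent of $\nu$.

\item The connections we construct are preserved by no non-zero Hamiltonian vector field, and are not required to come from a K\"ahler metric. So the obstructions of \cite{LLFfut,FO,FL} do not apply to them. The existence problem within a K\"ahler class is not settled by our argument.
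\end{enumerate}

\end{document}
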